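# Homotopy L∞ enhancements for moduli of perfect complexes on compact complex spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tu proved that the moduli space of simple holomorphic bundles with fixed determinant on a compact complex manifold has a homotopy $L_\infty$ enhancement. We extend this to simple perfect complexes on arbitrary compact complex spaces, and to locally trivial families of such spaces. The enhancement exists on every sufficiently fine Stein hypercovering and is canonical up to contractible choice. The analytic input is a convergent derived Kuranishi family for every perfect complex. We also show that the homotopies cannot be removed, even for rank two bundles on a Kähler fourfold.

## 1. Introduction

### 1.1. Known results

An *$L_\infty$ enhancement* of a complex space $U$ consists of a closed embedding in a manifold $V$, a curved $L_\infty$ algebra bundle $\mathfrak g=T_V[-1]\oplus\mathfrak g_2[-2]\oplus\cdots$, and a Grothendieck connection on $C^*\mathfrak g$ whose de Rham complex has zeroth cohomology $\mathcal O_U$. Enhancements of $U$ form a simplicial category. As in [T2], we regard them as germs along $U$.

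A *homotopy $L_\infty$ enhancement* on a hypercovering $(U_\alpha)$ assigns to each $k$-simplex $\alpha$ a $k$-simplex of the coherent nerve of enhancements of $U_\alpha$, compatibly with faces and degeneracies [T1, Definition 4.5.3].

Tu's theorem [T1, Theorem 1.4.1] provides this structure for simple bundles with fixed determinant on a compact complex manifold. His proof uses Hodge theory, is written for projective manifolds, and needs a specially constructed hypercovering. He leaves the relative case open [T1, Remark 1.4.3].

The other relevant results known to me are as follows.

- For proper algebraic varieties, moduli of complexes and their derived structures are available [Li, TV, STV]. Their analytifications are studied in [HP].
- On compact complex spaces, classical semiuniversal deformations exist for bundles [FK] and coherent sheaves [ST], and simple sheaves have a moduli space [KO]. The derived representability criterion of [PY] takes the classical moduli space as an input.
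- For complexes on compact manifolds, Wei [W] developed the Kuranishi map and obstruction theory using Hodge theory.
- The homotopy theory of $L_\infty$ spaces and Kuranishi charts was developed further in [T2, AT, J, Ki].

### 1.2. New results

Throughout, $S\subset\mathbb C^d$ is open, and $\pi:X\to S$ is a proper map of Hausdorff complex spaces which is locally on $X$ a projection $Y'\times S'\to S'$. This includes every proper submersion. For $d=0$ it includes every compact complex space, possibly singular and non-reduced.

A perfect complex $E$ on a fibre is *simple* if $\operatorname{Ext}^{<0}(E,E)=0$ and $\operatorname{Hom}(E,E)=\mathbb C$. On a manifold this includes all simple coherent sheaves.

**Theorem A.**

1. The sheaf associated with
$$T\mapsto\{\text{perfect complexes on }X\times_ST\text{ with simple fibres}\}/\cong$$
is represented by a possibly non-Hausdorff complex space $M$ over $S$. For a line bundle $L$ on $X$ and $r\ne0$, the complexes of rank $r$ and determinant $L$ (locally on $T$) form a locally closed subspace $M_L$.
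2. Let $M'$ be any complex space with a local isomorphism to $M$ or $M_L$. It has an open cover by finite-rank $L_\infty$ enhancements carrying universal derived families. Their tangent cohomology over $S$ in degree $i\ge0$ is $\operatorname{Ext}^{i+1}(E,E)$ for $M$, and its traceless part for $M_L$.
3. These charts extend to a homotopy $L_\infty$ enhancement of $M'$ over $S$ on **every** subordinate hypercovering by Stein open sets. The extension compatible with the universal families is unique up to contractible choice. If $M'$ is Hausdorff, one can use the Čech nerve of any sufficiently fine Stein cover.
4. Restriction to $s\in S$ gives the corresponding enhancement for $X_s$.

Tu's theorem is the special case where $S$ is a point, $X$ is smooth, and $M'\to M_L$ parametrizes bundles. The local input needs no simplicity.

**Theorem B.** Every perfect complex $E$ on a fibre $X_s$ extends to a family over a convergent dg germ
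$$\mathcal O_{S,s}\{\operatorname{Ext}^1(E,E)^\vee\}\otimes\operatorname{Sym}\Big(\bigoplus_{i\ge2}\operatorname{Ext}^i(E,E)^\vee[i-1]\Big)$$
whose Kodaira–Spencer map is bijective in all degrees $\ge0$. Its classical truncation is a semiuniversal deformation of $E$ and is versal at all nearby points.

Call a homotopy enhancement *strict* if all its homotopies are constant, so that its transition morphisms satisfy the ordinary cocycle condition.

**Theorem C.** There is a compact Kähler fourfold with a moduli space of simple rank two bundles of fixed determinant that has no strict enhancement. This moduli space is also not the zero scheme of a section of a holomorphic vector bundle on any complex manifold.

To my knowledge these three theorems are new, including the existence of $M$ in this generality. Corollary 6.3 deduces the numerical deformation invariance that motivated Tu's question about families. Non-perfect sheaves on singular spaces are not treated.

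Section 3 adapts the smoothing method of Forster–Knorr [FK] and Douady's use of compact maps [D]. Section 4 follows the pattern of Chen's power series connections [Ch]. Proposition 5.2 is a variant of the dg inverse function theorem (compare [AT]). Theorem C uses Voisin's idea [Vo] that generic tori carry few vector bundles.

## 2. Dg spaces and families

We use Cartan's Theorem B, Grauert's coherence theorem and the language of [Lu] freely. Pull-backs of complexes are derived.

### 2.1. Germs

A *dg space* consists of a complex space $T$ over $S$, a finite-dimensional graded vector space $W$ in degrees $\le-1$, and a dg algebra differential $Q$ on $\mathcal O_T\otimes\operatorname{Sym}W$. Its *classical locus* is the subspace cut out by $QW^{-1}$. It is *smooth* if $T$ is open in $S\times\mathbb C^m$; we then write $(s,x)$ for the coordinates.

A *chart on $U$* is a smooth dg space with classical locus identified with $U$ over $S$, taken as a germ along $U$. A *germ* $\mathcal A$ is the stalk of a dg space at a classical point. Write $\mathfrak m$ for its maximal ideal, and put
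$$\mathfrak n=\mathfrak m^2+\mathfrak m_S\mathcal A,\qquad \mathbb T=(\mathfrak m/\mathfrak n)^\vee .$$

A *family* $\xi$ is a perfect module over $\mathcal A^X=\mathcal O_{X\times_ST}\otimes\operatorname{Sym}W$. By properness, a family over a germ spreads out to a neighbourhood. Its central fibre is denoted $\xi_0$. Its reduction modulo $\mathfrak n$ is an extension of $\xi_0$ by $\xi_0\otimes\mathbb T^\vee$, which defines the Kodaira–Spencer maps
$$\kappa^i:H^i(\mathbb T)\to\operatorname{Ext}^{i+1}(\xi_0,\xi_0).$$

**Lemma 2.1.** Let $\eta,\xi$ be families over a germ $\mathcal C$, and put $H=\operatorname{Ext}^*(\eta_0,\xi_0)$. Then $R\operatorname{Hom}(\eta,\xi)$ has a model $P=(H\otimes\mathcal C,D)$ with $DH\subset H\otimes\mathfrak m$. It commutes with base change and remains a model, possibly non-minimal, at nearby classical points.

*Proof.* By Grauert's theorem the cohomology is bounded above and degreewise finite over $H^0(\mathcal C)$. Hence there is a minimal semifree resolution. By flatness of $\pi$ and the projection formula, its fibre computes $R\operatorname{Hom}(\eta_0,\xi_0)$, so its generators form the finite-dimensional space $H$.

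A base change map is an isomorphism on this fibre, hence a quasi-isomorphism by the derived Nakayama lemma. Finally, spread out the map from $P$. The restriction of its cone to the classical locus is bounded and coherent. It vanishes at the base point, hence nearby, and Nakayama applies again. ∎

### 2.2. Homotopies

For a germ or chart $\mathcal B$, let $\mathcal B_n$ be the sections of
$$\mathcal O_{T\times\mathbb C^n}\otimes\operatorname{Sym}W\otimes\Lambda(dt_1,\dots,dt_n)$$
along $\{\mathrm{pt}\}\times\Delta^n$, respectively $U\times\Delta^n$, with differential $Q+d_t$. Radial integration shows that $\mathcal B\to\mathcal B_n$ is a quasi-isomorphism.

An $n$-simplex of $\operatorname{Map}(\mathcal A,\mathcal B)$ is a dg homomorphism $f:\mathcal A\to\mathcal B_n$ given by substitution in the coordinates and generators, fixing $s$. The part of $f(x)$ of positive form degree is nilpotent and is substituted by Taylor's formula. For germs, $f$ must preserve the base point for all $t$. For charts, it must restrict to the identity of $U$ for all $t$. Substitution defines composition.

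**Lemma 2.2.**

(a) The simplicial vector space $\mathcal B^{j-1}_\bullet$ is contractible. Its differential to the cocycles $Z^j\mathcal B_\bullet$ is a Kan fibration, and $\pi_iZ^j\mathcal B_\bullet=H^{j-i}(\mathcal B)$. The same holds for finite semifree modules.

(b) Adjoining generators of negative degree to $\mathcal A$ induces a Kan fibration on $\operatorname{Map}(-,\mathcal B)$. If $\mathcal A$ is smooth, $\operatorname{Map}(\mathcal A,\mathcal B)$ is Kan.

*Proof.* Each $\mathcal B^j_\bullet$ is a module over the simplicial ring of polynomial functions on $\Delta^\bullet$. That ring has $\pi_0=0$, so the module is contractible. The cohomology of $\mathcal B_\bullet$ is simplicially constant, so the coboundaries form the zero component of the cocycles. Surjections of simplicial groups are Kan fibrations, and their long exact sequences give (a).

Adjoin generators one at a time, in order of decreasing degree. A generator $w$ of degree $j-1$ gives the pull-back of the fibration in (a) along $f\mapsto f(Qw)$. For smooth $\mathcal A$, the bottom of this finite tower is a union of components of $(Z^0\mathcal B_\bullet)^m$. ∎

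### 2.3. Passage to Tu's category

Take a chart with underlying manifold $V$, and in this subsection let $x$ denote all its coordinates. Put $\mathfrak g=T_V[-1]\oplus(W^\vee[-1]\otimes\mathcal O_V)$, so that $C^*\mathfrak g=\mathcal O_V[[y]]\otimes\operatorname{Sym}W$. Give it the differential $w\mapsto(Qw)(x-y,w)$ and the connection
$$\nabla=\sum dx_i(\partial_{x_i}+\partial_{y_i}).$$
This satisfies [T1, Definition 3.3.3]. The flat sections are the Taylor expansions $\varphi(x-y,w)$, so the formal Poincaré lemma shows that it is an enhancement of $U$.

A simplex $f$ with underlying map $f_0:V\times\Delta^n\to V'$ gives
$$y'\mapsto f_0(x,t)-f(x')(x-y,w,t,dt),\qquad w'\mapsto f(w')(x-y,w,t,dt).$$
These expressions vanish at $y=w=0$. The flat coordinates $x'-y'$ and $w'$ go to the expansions of $f(x')$ and $f(w')$. The map therefore respects the total differential, including the connections pulled back to $V\times\Delta^n$, and respects composition.

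We obtain a simplicial functor to Tu's category, with values in morphisms over $U$; compare [T2, Lemma 1.4] for two-term charts. It thus suffices to glue charts.

### 2.4. Universal families

Let $\mathcal F(\mathcal A)$ be the $\infty$-groupoid of families over $\mathcal A$. An $n$-simplex of maps induces $\mathcal A^X_n\to\mathcal B^X_n$, and all simplicial operators on these sheaves are quasi-isomorphisms. The $\infty$-category of a simplicial category is the homotopy colimit of its categories of $n$-simplices, so $\mathcal F$ is a functor on it. This is compatible with restriction and with stalks.

Let $\overline{\mathcal F}(\mathcal A)$ be the homotopy quotient by the scalar action of $BGL_1(\mathcal A)$. Its path spaces are $\operatorname{Iso}(\eta,\xi)/GL_1(\mathcal A)$.

A smooth germ $\mathcal A$ with a family $\xi$ is *universal* if the following holds. For every germ $\mathcal B$ over the same point of $S$ and every family $\eta$ on it with $\eta_0\cong\xi_0$, the map
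$$\operatorname{Map}(\mathcal A,\mathcal B)\to\overline{\mathcal F}(\mathcal B),\qquad f\mapsto f^*\xi,$$
has contractible homotopy fibre over $\eta$.

## 3. A convergent classical family

Fix a perfect complex $E$ on $Y=X_0$, and put $H=\operatorname{Ext}^*(E,E)$.

### 3.1. Twisting cochains

Choose finitely many open sets $Y_i\subset Y$, each closed in an open subset of some $\mathbb C^{N_i}$. Require that $X$ be a product near $Y_i$, and that $E|_{Y_i}$ be a complex on $F_i\otimes\mathcal O$, with $F_i$ a finite-dimensional graded vector space.

Let $K_i(\rho)$ and $U_i(\rho)$ be the intersections of $Y_i$ with the closed and open cubes of radius $\rho$. We arrange that the closed cubes of radius $5$ lie in the ambient open sets and that the $U_i(1)$ cover $Y$. All intersections in these covers are Stein compacts, respectively Stein open sets.

For one of these covers $K$ and a sheaf of rings $\mathcal R$, put
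$$C^n(K,\mathcal R)=\bigoplus_{i_0<\dots<i_p}\operatorname{Hom}^{n-p}(F_{i_p},F_{i_0})\otimes\mathcal R(K_{i_0\dots i_p}).$$
This is a bounded dg algebra under concatenation, with the Čech differential $\delta$ that omits inner indices.

A *twisting cochain* is an element $b\in C^1$ with curvature $\Omega(b)=\delta b+b^2=0$ whose components $b_{ij}$ are homotopy equivalences. The last condition is automatic for the deformations below, by Nakayama's lemma. Invertible elements of $C^0$ act by $g\cdot b=gbg^{-1}-(\delta g)g^{-1}$.

We use the following standard descent statement, in its version for ordered covers [TT, BHW].

**(TT)** Suppose $\mathcal R$ is acyclic on all intersections of the cover. A twisting cochain $b$ glues the complexes $(F_i\otimes\mathcal R,b_i)$ to a perfect complex $E_b$. The differential $c\mapsto\delta c+b'c-(-1)^{|c|}cb$ on $C$ computes $R\operatorname{Hom}(E_b,E_{b'})$, compatibly with composition and change of rings. Any complex with given identifications with complexes $(F_i\otimes\mathcal R,b_i)$ on the $K_i$ arises in this way.

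The statement on morphisms follows by filtering by Čech degree. For the last statement one constructs the higher components successively; each obstruction lies in the acyclic complex of maps from $F_{i_p}$ to the cone of the identification on $K_{i_0}$. The gluing construction also applies to $\mathcal A^X$, with $\delta+Q$ in place of $\delta$.

Fix a twisting cochain $a$ for $E$ on $K(5)$. The Fréchet complexes $C(\rho)=C(U(\rho),\mathcal O_Y)$, with differential $d=\delta+[a,\cdot]$, all compute $H$. Since $H$ is finite-dimensional, their coboundaries are closed. We extend cochains from $Y$ to $X$ using the product structure attached to the first index.

### 3.2. Hilbert parameters

Restriction of holomorphic functions to a relatively compact open subset is nuclear. A nuclear map of Fréchet spaces factors as $\beta\alpha$ through a Hilbert space, with $\alpha$ compact.

**Lemma 3.1.** Let $\partial:G_1\to G_2$, $\partial':G_1'\to G_2'$ and $r_i:G_i\to G_i'$ form a commutative square of continuous linear maps of Fréchet spaces. If $\partial$ is onto and $r_1$ is nuclear, there is a continuous linear $h:G_2\to G_1'$ with $\partial'h=r_2$.

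*Proof.* Factor $r_1=\beta\alpha$ as above. Let $\mathrm{pr}$ be the orthogonal projection with kernel $\ker(\partial'\beta)$. Then $\beta\,\mathrm{pr}\,\alpha$ kills $\ker\partial$, and it descends to the required $h$ by the open mapping theorem. ∎

Let $\mathfrak h$ be a Hilbert space. For a Fréchet space $G$, let $G\{\mathfrak h\}$ consist of the series $\sum f_n$ of continuous homogeneous polynomials $\mathfrak h\to G$ such that $\{\epsilon^nf_n(z):n\ge0,\ \|z\|\le1\}$ is bounded for some $\epsilon>0$.

Sheafify $U\mapsto\mathcal O_X(U)\{\mathfrak h\}$ and restrict to $Y$, obtaining $\mathcal O^{\mathfrak h}$. By the Cauchy estimates, on $Y_i$ this is the sheaf associated with $U\mapsto\mathcal O_Y(U)\{\mathbb C^d\oplus\mathfrak h\}$.

An *Artin point* is a pair $(R,z)$, where $R$ is a finite-dimensional local $\mathcal O_{S,0}$-algebra and $z\in\mathfrak h\otimes\mathfrak m_R$. Series can be evaluated at it, giving functions on $X_R$. Let $Z$ be any collection of Artin points containing $(\mathbb C,0)$. Let $\mathcal N$ be the sheaf associated with the series that vanish at all points of $Z$, and put
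$$\mathcal R=\mathcal O^{\mathfrak h}/\mathcal N,\qquad\mathfrak a=\ker(\mathcal R\to\mathcal O_Y).$$
Restriction maps factor locally through Banach algebras. Hence matrices congruent to $1$ modulo $\mathfrak a$ are invertible, and the stalks of $\mathcal R$ are local.

**Lemma 3.2.**

(a) The sheaves $\mathcal O^{\mathfrak h}$, $\mathcal N$ and $\mathcal R$ are acyclic on every Stein compact $K\subset Y_i$.

(b) Let $K',K''$ be the traces on $Y_i$ of two closed boxes meeting in a common face. Every matrix $g\equiv1\pmod{\mathfrak a}$ over $\mathcal R(K'\cap K'')$ factors as $g=(g'')^{-1}g'$, with $g',g''\equiv1$ defined on $K',K''$.

*Proof.* (a) The two presheaves satisfy the sheaf axiom for finite covers. So a class in degree $p>0$ is represented by a cocycle of series on a finite Stein cover of a Stein neighbourhood of $K$. The ordinary Čech complex of $\mathcal O_Y$ on this cover is exact in positive degrees. Lemma 3.1 gives a continuous linear operator that solves the coboundary equation on a relatively compact shrinking.

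Apply this operator to the coefficients of the series. It preserves convergence. It commutes with evaluation at Artin points, so it also preserves vanishing on $Z$. This proves the claim for $\mathcal O^{\mathfrak h}$ and $\mathcal N$, and hence for $\mathcal R$.

(b) By (a), Theorem B of Cartan and Lemma 3.1, $g-1$ lifts to a convergent series without constant term whose coefficients are bounded holomorphic matrices on $B'\cap B''$. Here $B',B''$ are slightly larger open boxes in $\mathbb C^{N_i}$.

For bounded holomorphic functions, the difference map $\mathcal O_b(B')\oplus\mathcal O_b(B'')\to\mathcal O_b(B'\cap B'')$ has a bounded right inverse, given by a cutoff function and the one-variable Cauchy transform. By the Banach implicit function theorem, $(g',g'')\mapsto(g'')^{-1}g'$ has a holomorphic section near $1$. Compose it with the lift. ∎

**Proposition 3.3 (smoothing).** Let $b\equiv a\pmod{\mathfrak a}$ be a twisting cochain over $\mathcal R$ on $K(1)$. There is $g\equiv1$ in $C^0(K(1),\mathcal R)$ such that $g\cdot b$ extends to a twisting cochain $b'\equiv a$ on $K(5)$.

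*Proof.* Fix $i$. Call a box *good* if, on its trace, $E_b$ is isomorphic in the derived category to some $(F_i\otimes\mathcal R,d')$ with $d'\equiv a_i$, by an isomorphism reducing to the given identification with $E$.

Small boxes are good. Indeed, over a stalk take a minimal free model of $E_b$. Its reduction is minimal, so $(F_i\otimes\mathcal O,a_i)$ is the sum of that reduction and elementary contractible complexes. These summands lift, and the resulting finite data spread to a neighbourhood.

Next take two good boxes with a common face. By Lemma 3.2(a), the comparison isomorphism on the face is a chain map $g$. Its reduction is homotopic to the identity. Lifting this homotopy, we may assume $g\equiv1$. Factor $g$ degreewise by Lemma 3.2(b), and conjugate the two differentials by $g'$ and $g''$. They now agree on the face and glue.

The two isomorphisms with $E_b$ also agree on the face, so Mayer–Vietoris gives one on the union. It has the correct reduction, because on a Stein compact equality of morphisms of perfect $\mathcal O_Y$-complexes can be checked locally. Thus the union is good. By subdivision, the cube of radius $5$ is good.

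Now (TT) gives a twisting cochain $b'$ on $K(5)$ representing $E_b$. Its reduction is identified with $a$ by a closed cochain $\varphi$ whose components $\varphi_i$ are homotopic to $1$. Changing $\varphi$ by a coboundary makes them equal to $1$. Then $\varphi$ is unipotent, and acting by a unipotent lift makes $b'\equiv a$.

Finally, represent the isomorphism $E_b\to E_{b'}$ by a closed cochain $g$ on $K(1)$. Its reduction is cohomologous to $1$. Subtracting a lifted coboundary gives $g\equiv1$. Then $g$ is invertible, and its closedness says $b'=g\cdot b$. ∎

### 3.3. Reduction to finite dimensions

Let $R'\to R$ be a small extension of Artin $\mathcal O_{S,0}$-algebras, with kernel $J$ killed by $\mathfrak m_{R'}$. The obstruction to lifting a twisting cochain deforming $a$ is the class in $H^2\otimes J$ of the curvature of any lift.

**Proposition 3.4.** There is a germ of complex space $T$ over $S$, with a twisting cochain deforming $a$ on $K(1)$, such that:

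(i) $\kappa^0$ is bijective;

(ii) an Artin point of $T$ lifts along a small extension whenever its obstruction vanishes.

*Proof. Step 1: a compact self-map.* Factor the restriction map as
$$C^1(3)\xrightarrow{\ \alpha\ }\mathfrak h\xrightarrow{\ \beta\ }C^1(2),$$
with $\mathfrak h$ Hilbert and $\alpha$ compact. Let $Z$ consist of the Artin points for which $a+\beta z$ is twisting on $U(2)$. Then $a+\beta z$ is a twisting cochain over $\mathcal R$ on $K(1)$.

Apply Proposition 3.3 and lift to $\mathcal O^{\mathfrak h}$ by Lemma 3.2(a). We get convergent series $\sigma$ and $g$, with $\sigma(0)=0$ and $g(0)=1$. At every point of $Z$, the cochain $a+\sigma$ is twisting on $K(5)$ and
$$a+\sigma=g\cdot(a+\beta z)\quad\text{on }K(1).\tag{1}$$
We suppress the variable $s$ from the notation.

Let $\mathfrak b\subset\mathfrak z\subset\mathfrak h$ be the closed subspaces on which $\beta z$ is a coboundary, respectively a cocycle. By (1), the derivative $\sigma_1=\partial_z\sigma(0)$ sends $z\in\mathfrak z$ to a cocycle with the same class as $\beta z$. Lemma 3.1 gives $h:dC^0(5)\to C^0(4)$ such that $dh$ is restriction.

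Identify $H^0$ with a space of cocycles on $K(5)$, and introduce a further variable $u\in H^0$. On $K(3)$, act on $a+\sigma$ by
$$1+h\sigma_1\mathrm{pr}_{\mathfrak b}(z)+u,$$
and multiply $g$ on the left by the same element. Keep the names $\sigma$ and $g$. Equation (1) still holds, and now
$$\partial_z\sigma(0)|_{\mathfrak b}=0,\qquad\partial_u\sigma(0)=0,\qquad\partial_ug(0)(u)=u.$$

Put $\Psi(z,u)=\alpha\sigma(z,u)$. This holomorphic map sends points of $Z$ to points of $Z$, for every $u$. Its derivative $\Psi_1=\partial_z\Psi(0)$ is compact, preserves $\mathfrak z$, kills $\mathfrak b$, and induces the identity on $\mathfrak z/\mathfrak b=H^1$.

*Step 2: definition of $T$.* The operator $1-\Psi_1$ is Fredholm. Project the equation $z=\Psi(z,u)$ onto the image of this operator. By the implicit function theorem, the result defines a finite-dimensional manifold germ.

In that germ let $\widetilde T$ be defined by all continuous linear functionals applied to $z-\Psi$ and to $\Omega(a+\sigma)\in C^2(3)$. Its Artin points are exactly the pairs $(z,u)$ with $z\in Z$ and $\Psi(z,u)=z$.

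By Krull's intersection theorem, identities valid at all Artin points hold over $\widetilde T$. Thus $b=a+\sigma$ is a twisting cochain over $\widetilde T$, and $g$ is an automorphism of it on $K(1)$. By Lemma 2.1 and (TT), choose a minimal model
$$\iota:H\otimes\mathcal O_{\widetilde T}\to\big(C(K(1),\mathcal O_{X\times_S\widetilde T}),\ \delta+[b,\cdot]\big)$$
inducing the identity of $H$ at the origin. Write
$$g-1=\iota(v)+\delta c+[b,c],\qquad v\in H^0\otimes\mathcal O_{\widetilde T}.$$
Then $v(0)=0$. Define $T=\{v=0\}$.

*Step 3: proof of (i).* The tangent space of $\widetilde T$ over $S$ is
$$\ker\big((1-\Psi_1)|_{\mathfrak z}\big)\oplus H^0\cong H^1\oplus H^0.$$
On the second summand $dv$ is the identity, since $\partial_ug(0)(u)=u$. This proves (i).

*Step 4: proof of (ii).* Let $(z,u)\in T(R)$ have zero obstruction. Lift $a+\sigma(z,u)$ to a twisting cochain $a+\sigma'$ over $R'$ on $U(3)$. Then $z'=\alpha\sigma'$ is a point of $Z$ lifting $z$. Choose any lift $u'$ of $u$. Both $z'$ and $\Psi(z',u')$ are points of $Z$ lifting $z$, so
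$$e=\Psi(z',u')-z'\in\mathfrak z\otimes J.$$

The cochain $g(z',u')$ is a closed morphism from $a+\beta z'$ to $a+\beta z'+\beta e$. Over $R$ it differs from $1$ by a coboundary, because $v=0$. Subtracting a lifted coboundary gives a closed morphism $1+\gamma$ with $\gamma\in C^0\otimes J$. Closedness says $\beta e=-d\gamma$, so $e\in\mathfrak b\otimes J$. Therefore
$$\Psi(z'+e,u')=\Psi(z',u')+\Psi_1e=z'+e,$$
and $(z'+e,u')\in\widetilde T(R')$. The value of $v$ there lies in $H^0\otimes J$. Subtracting it from $u'$ gives the required point of $T(R')$. ∎

## 4. The derived chart

We now construct the germ and the family of Theorem B.

Write $\mathcal O_T=\mathbb C\{s,x\}/I$, where $x$ are coordinates on $H^1$ and $I\subset(s)+\mathfrak m^2$. For a finite $\mathbb C\{s,x\}$-module $N$, let $C(N)$ denote cochains on $K(1)$ with coefficients in the pull-back of $N$. This functor is exact, by flatness and Cartan's Theorem B.

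For a cochain $b$ of total degree one over a germ $\mathcal A$, decompose its curvature as
$$\Omega=(\delta+Q)b+b^2=\sum_{k\ge0}\Omega_k,\qquad\Omega_k\in C^{k+2}(\mathcal A^{-k}).$$
It satisfies the Bianchi identity $(\delta+Q)\Omega+[b,\Omega]=0$. We remove the $\Omega_k$ one at a time.

**First stage.** Lift the twisting cochain over $T$ to a cochain $b_0$ over $\mathbb C\{s,x\}$. Write $\Omega(b_0)=\sum f_jc_j$, with $f_j$ minimal generators of $I$. By the Bianchi identity, the $c_j(0)$ are cocycles.

Their classes in $H^2$ are linearly independent. Otherwise there is an ideal $\mathfrak mI\subset I'\subset I$ of codimension one in $I$ for which the extension
$$\mathbb C\{s,x\}/(I'+\mathfrak m^n)\to\mathbb C\{s,x\}/(I+\mathfrak m^n)$$
has zero obstruction. For large $n$ its kernel is $I/I'$, by Artin–Rees. Proposition 3.4(ii) lifts the tautological point. This lift changes each $x_i$ by an element of $I/I'$, which does not change the value of any element of $(s)+\mathfrak m^2$. Hence $I/I'=0$, a contradiction.

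Complete these classes to a basis of $H^2$ using further cochains $c_j$, closed at the origin, with $f_j=0$. Adjoin generators $w_j$ of degree $-1$ with $Qw_j=-f_j$, and put $b=b_0+\sum w_jc_j$. Then $\Omega_0=0$, and the classical locus is $T$.

**Induction.** Let $k\ge1$, and suppose that:

- all generators of $\mathcal A$ have degree $\ge-k$, and $Q\mathcal A\subset\mathfrak n$;
- $b\equiv a+\sum(\text{generator})(\text{cocycle})\pmod{\mathfrak n}$, where the generators include $x$ and the cocycles give a basis of $H^1\oplus\dots\oplus H^{k+1}$;
- $\Omega_j=0$ for $j<k$.

The first two conditions imply $\Omega\in C(\mathfrak n)$. Put $d_0=\delta+[b_0,\cdot]$. The Bianchi identity gives
$$Q\Omega_k=0,\qquad d_0\Omega_k+Q\Omega_{k+1}=0.$$
Thus $\Omega_k$ defines a $d_0$-cocycle in $C^{k+2}(N)$, where $N=H^{-k}(\mathfrak n)$ is a finite $\mathcal O_T$-module.

The minimal model $\iota:H\otimes\mathcal O_T\to C(\mathcal O_T)$ is a quasi-isomorphism of bounded flat complexes, so it remains one after tensoring with $N$. Let $c_j\in C^{k+2}(\mathbb C\{s,x\})$ lift the images under $\iota$ of a basis of $H^{k+2}$. We can then write
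$$\Omega_k=\sum n_jc_j+d_0c+Qc',$$
where $n_j\in\mathfrak n^{-k}$ and $c\in C^{k+1}(\mathfrak n^{-k})$ are $Q$-closed, and $c'\in C^{k+2}(\mathfrak n^{-k-1})$.

Adjoin generators $w_j$ of degree $-k-1$ with $Qw_j=-n_j$, and replace $b$ by
$$b-c-c'+\sum w_jc_j.$$
This leaves the earlier curvature components zero and kills $\Omega_k$. The term $c^2$ contributes only to $\Omega_{2k}$, and $2k>k$. All three conditions now hold for $k+1$.

Since $C$ is bounded, after finitely many steps $\Omega=0$ and all of $H^{>0}$ has been used. We obtain a smooth germ $\mathcal A$ of the form stated in Theorem B, with a family $\xi=E_b$. By the second condition, every $\kappa^i$ with $i\ge0$ is bijective.

## 5. Versality and the moduli space

### 5.1. A germ of isomorphisms

Let $\eta,\xi$ be families over a germ $\mathcal C$, with both central fibres identified with $E$. Take $P=H\otimes\mathcal C$ as in Lemma 2.1. For degree reasons, $DH^j\subset H^{>j}\otimes\mathcal C$.

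Choose $e\in H^0\otimes\mathcal C^0$ reducing to $\mathrm{id}_E$, and put
$$\mathcal Y=\mathcal C\otimes\operatorname{Sym}\big((H^{>0})^\vee\big).$$
Let $\psi\in H^{>0}\otimes\mathcal Y$ be the tautological element of degree zero. Define $Q$ on the new generators by the equation
$$D(e+\psi)=0.$$
Applying $D$ again shows that $Q^2=0$. The cycle $e+\psi$ is an isomorphism $\eta\to\xi$ over $\mathcal Y$, since it is one on the central fibre.

**Lemma 5.1.** Suppose $E$ is simple. The space of extensions of a map $f:\mathcal C\to\mathcal B$ to $\mathcal Y$ is equivalent, through $e+\psi$, to $\operatorname{Iso}(f^*\eta,f^*\xi)/GL_1(\mathcal B)$. The same holds at nearby classical points of $\mathcal Y$.

*Proof.* Here $P=\mathcal Ce\oplus(H^{>0}\otimes\mathcal C)$, and the second summand is a subcomplex containing $De$. By Lemmas 2.1 and 2.2, the space of morphisms is the simplicial set of cycles $\lambda e+\psi'$ over $\mathcal B_\bullet$. In such a cycle $\lambda$ is closed, and the cycle is an isomorphism exactly when $\lambda$ is a unit.

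The group $GL_1(\mathcal B)=(Z^0\mathcal B_\bullet)^\times$ acts freely on the isomorphisms, with slice $\lambda=1$. This slice is the space of extensions. The argument does not use minimality of $P$, so it also applies nearby. ∎

**Proposition 5.2.** Let $\mathcal A$ be a smooth germ with a family $\xi$ such that $\kappa^0$ is surjective and $\kappa^i$ is bijective for $i>0$. Let $\mathcal B$ be any germ over the same point of $S$, with a family $\eta$ and an identification $\eta_0\cong\xi_0$. Form $\mathcal Y$ over the fibre product $\mathcal C$ of the two germs over $S$.

Then $\mathcal Y$ has a coordinate system over $\mathcal B$ of the form $(y,\zeta,Q\zeta)$. The $\zeta$ have negative degree, and the $y$ are $\dim\ker\kappa^0$ coordinates of degree zero.

*Proof.* Relative coordinates are $x,w,\psi$. Modulo $\mathfrak m_{\mathcal B}$ and quadratic terms, $De$ is the image of $\mathrm{id}_E$ under the connecting map of the extension defining $\kappa$. Hence the relative tangent complex is the homotopy fibre of
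$$\kappa:\mathbb T\to H^{>0}[1].$$
Its only cohomology is $\ker\kappa^0$, in degree zero. Its dual therefore has a homogeneous basis of the form $y,\zeta,Q^{\rm lin}\zeta$.

Thus $(y,\zeta,Q\zeta)$ has invertible linear part. It is a coordinate system by the inverse function theorem in degree zero, and by Nakayama's lemma and induction in negative degrees. ∎

### 5.2. Proof of Theorem B

We first show that the hypotheses of Proposition 5.2 imply classical versality. Let $\eta$ be a family over a germ of complex space $T'$. Suppose we are given a map $f$ from a closed subgerm $T''$ to the classical locus of $\mathcal A$, and an isomorphism $\eta|_{T''}\cong f^*\xi$.

Represent this isomorphism by a cycle in $H^0\otimes\mathcal O_{T''}$, and choose $e\in H^0\otimes\mathcal O_{T'}$ lifting it. Then $f$ is a section over $T''$ of the classical locus of $\mathcal Y$. By Proposition 5.2 this locus is $T'$ times a smooth germ. So the section extends over $T'$, and the isomorphism extends with it. This is versality. When $\kappa^0$ is bijective it is semiuniversality.

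It remains to check the hypotheses at points near the origin of the germ of Section 4. Take $\mathcal B=\mathcal A$ and $\eta=\xi$, and choose $e$ to represent the identity on the classical diagonal. Spread everything out. The diagonal lies in the classical locus of $\mathcal Y$. Along it, the relative tangent complex is a bounded complex of vector bundles. It is acyclic at the origin, hence at all nearby points $(p,p)$.

At $(p,p)$ this complex is the fibre of a map $\mathbb T_p\to P_p^{>0}[1]$ lifting the Kodaira–Spencer map. Here $P_p$ is the fibre of $P$, which computes $\operatorname{Ext}^*(\xi_p,\xi_p)$, and $P_p^{>0}$ is its brutal truncation. The map $H^i(P_p^{>0})\to H^i(P_p)$ is onto for $i=1$ and bijective for $i>1$. This gives the hypotheses at $p$. ∎

### 5.3. Proof of Theorem A(1) and (2) for $M$

Let $E$ be simple. In the preceding argument, $P_p$ lies in degrees $\ge0$, and $P_p^0$ is spanned by the cycle $e$. So the nearby fibres are simple, and $\kappa^0$ is bijective there as well.

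At any such point, take any $(\mathcal B,\eta)$ with the same central fibre. By Lemmas 2.2(b) and 5.1, the homotopy fibre in the definition of universality is the space of $\mathcal B$-algebra maps $\mathcal Y\to\mathcal B_\bullet$. In Proposition 5.2 there are now no coordinates $y$, so such a map is an arbitrary choice of images of the $\zeta$. The base point condition is automatic, since $Q\mathcal B^{-1}$ vanishes at the base point. The homotopy fibre is therefore a finite product of spaces $\mathcal B^j_\bullet$, and is contractible. Thus the chart is universal at every nearby point.

Let $U$ be its classical locus. For a classical germ $\mathcal B$, the same statement says that there is a unique map of germs to $U$ inducing the isomorphism class of $\eta$.

The classical locus of $\mathcal Y$ in $U\times_SU$ parametrizes isomorphic pairs. Near the origin it projects isomorphically to $U$ and contains the diagonal, so it equals the diagonal. After shrinking, $U$ is therefore an open subfunctor of the moduli sheaf. These subfunctors cover the sheaf, so they glue to $M$. ∎

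### 5.4. Proof of Theorem A(1) and (2) for $M_L$

We use the derived determinant of perfect complexes (see [STV]). On rank $r$ complexes it is equivariant for $BGL_1$, which acts on line bundles through the $r$-th power. To obtain this coherently, start with the classical graded determinant on the connective $K$-theory of smooth $\mathbb C$-algebras. Both connective $K$-theory and $BGL_1$ are left Kan extended from smooth algebras [EHKSY, Appendix A], and this extension preserves finite products.

Let $\overline{\mathcal F}_L$ be the homotopy fibre over $L$ of the determinant from the rank $r$ part of $\overline{\mathcal F}$ to line bundles modulo $BGL_1$. Universality for $M_L$ refers to this functor.

Let $E$ be simple of rank $r\ne0$, with $\det E\cong L|_Y$. The trace shows that $H^0(\mathcal O_Y)=\mathbb C$, so $L|_Y$ is simple. Apply Section 5.1 to the families $L$ and $\det\xi$ over the universal chart $\mathcal A$, and call the resulting smooth dg space $\mathcal A_L$. Lemma 5.1 gives
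$$\operatorname{Map}(\mathcal A_L,\mathcal B)\simeq\operatorname{Map}(\mathcal A,\mathcal B)\times^h_{\overline{\mathcal F}(\mathcal B)}\overline{\mathcal F}_L(\mathcal B)$$
at all nearby classical points. Thus $\mathcal A_L$ is universal, and its classical locus is the closed subspace $M_L\cap U$ of $U$.

Its tangent complex is the fibre of the derivative of the determinant, which on cohomology is a map $\operatorname{Ext}^i(E,E)\to H^i(\mathcal O_Y)$ for $i>0$. By equivariance, its composite with $H^i(\mathcal O_Y)\to\operatorname{Ext}^i(E,E)$ is multiplication by $r$. So it is split surjective, with kernel isomorphic to $\operatorname{Ext}^i(E,E)/H^i(\mathcal O_Y)\cong\operatorname{Ext}^i_0(E,E)$. ∎

## 6. Gluing

Work on the basis of Stein open subsets of $M'$. Let $\mathcal K(U)$ be the maximal Kan subcomplex of the coherent nerve of charts on $U$, with arrows in the geometric direction. Lemma 2.2 shows that this nerve is an $\infty$-category.

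Write $(-)^+$ for hypersheafification. It is left exact and inverts maps that are equivalences on stalks.

**Lemma 6.1.** For Stein $U$, the map $\mathcal K(U)\to\mathcal K^+(U)$ is an inclusion of connected components.

*Proof.* Let $\mathcal A,\mathcal B$ be charts on $U$. By Siu's theorem [Siu], every Stein open $U'\subset U$ has a basis of Stein neighbourhoods in the ambient manifold of $\mathcal B$. Taking sections along $U'$ is therefore exact on coherent sheaves. Lemma 2.2 gives
$$\pi_iZ^j\mathcal B_\bullet(U')=\Gamma\big(U',\mathcal H^{j-i}(\mathcal B)\big).$$
The sheaves $\mathcal H^{j-i}(\mathcal B)$ are coherent on $U$. By Cartan's Theorem B, each Eilenberg–MacLane presheaf occurring in the Postnikov tower of $Z^j\mathcal B_\bullet$ is a hypersheaf on the Stein basis. Hence so is $Z^j\mathcal B_\bullet$.

The finite tower of Lemma 2.2(b) now shows that $\operatorname{Map}(\mathcal A,\mathcal B)$ is a hypersheaf. By Yoneda's lemma, being a homotopy equivalence of charts is then a local condition. Thus all path presheaves of $\mathcal K$ are hypersheaves. By left exactness, $\mathcal K(U)\to\mathcal K^+(U)$ is an equivalence on path spaces. ∎

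Let $\mathcal P(U)$ be the $\infty$-groupoid of pairs $(\mathcal A,\xi)$, where $\mathcal A\in\mathcal K(U)$ and $\xi$ lies in $\overline{\mathcal F}(\mathcal A)$, respectively $\overline{\mathcal F}_L(\mathcal A)$. We require that $\xi$ be universal at every point, and that its classical truncation be classified by the given map from $U$ to the moduli space.

**Lemma 6.2.** The stalks of $\mathcal P$ are contractible.

*Proof.* They are nonempty by Section 5. Between two universal germs, the space of maps together with an identification of families is contractible. Composites are therefore homotopic to identities, so these maps are equivalences. They induce the identity on the classical locus, by the uniqueness in Section 5.3. Hence all path spaces in the stalk are contractible. ∎

**Proof of Theorem A(3) and (4).** Lemma 6.2 gives $\mathcal P^+\simeq *$. Forgetting the family thus defines a canonical global section of $\mathcal K^+$. Put
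$$\mathcal K'=\mathcal K\times^h_{\mathcal K^+}\mathcal P^+,$$
and model $\mathcal K'\to\mathcal K$ by an objectwise Kan fibration of simplicial presheaves. An enhancement *compatible with the universal families* means one with a lift to $\mathcal K'$.

By Lemma 6.1, each $\mathcal K'(U)$ is empty or contractible. It is nonempty when $U$ lies in one of the universal charts.

Let $(U_\alpha)$ be a subordinate Stein hypercovering. We choose simplices $\Phi(\alpha)\in\mathcal K'(U_\alpha)$ by induction on dimension.

- At vertices, take the given universal charts.
- At degenerate simplices, use the degeneracy maps. This is well defined because degeneracies do not change $U_\alpha$, and each simplex is uniquely a degeneracy of a nondegenerate one.
- At a nondegenerate $k$-simplex, the restricted faces give a map $\partial\Delta^k\to\mathcal K'(U_\alpha)$. Fill it, using contractibility.

Each space of fillings is contractible, so the space of all choices is contractible. Projecting to $\mathcal K$ and applying Section 2.3 gives Tu's data. In a Hausdorff space, finite intersections of Stein open sets are Stein, which gives the statement on Čech nerves.

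Finally, setting $s=s_0$ takes charts and their simplices to charts and simplices for $X_{s_0}$. It preserves universality, since the test germs $\mathcal B$ were allowed to lie over the reduced point $s_0$. It therefore maps $\mathcal P$ and $\mathcal K'$ to their counterparts for the fibre. This proves (4). ∎

Homotopic maps induce the same map on cohomology. So the cohomology sheaves of the charts glue to coherent sheaves $\mathcal O^i_{M'}$, as in [T1].

**Corollary 6.3.** Let $S$ be a disc. Let $M'\subset M_L$ be open, Hausdorff and proper over $S$, with $\operatorname{Ext}^i_0(E,E)=0$ for $i\ge3$ at every point. Then
$$\sum_i(-1)^i\chi\big(M'_s,\mathcal O^i_{M'_s}\big)$$
is independent of $s$.

By Serre duality, the vanishing holds for smooth threefolds with trivial canonical bundle, Kähler or not.

*Proof.* Split off the acyclic part of the cotangent complex of a germ, choosing coordinates $\zeta,Q\zeta$ as in Proposition 5.2. Setting them to zero is a quasi-isomorphism, because the germ is flat over the germ they generate, which is quasi-isomorphic to $\mathbb C$. What remains is a Koszul complex. So locally over $S$ only finitely many $\mathcal O^i_{M'}$ are nonzero.

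All gluing maps are $\mathcal O_S$-linear. By Theorem A(4), the local long exact sequences glue to
$$\cdots\to\mathcal O^i_{M'}\xrightarrow{s-s_0}\mathcal O^i_{M'}\to\mathcal O^i_{M'_{s_0}}\to\mathcal O^{i+1}_{M'}\to\cdots.$$
By Grauert's theorem for $q:M'\to S$, the sum equals $\sum_i(-1)^i\operatorname{rank}Rq_*\mathcal O^i_{M'}$. This does not depend on $s_0$. ∎

## 7. Proof of Theorem C

We use Verbitsky's theorem [Ve, Theorem 1.3(ii)]: on a very general complex torus of dimension at least three, every holomorphic vector bundle has a flat connection compatible with its holomorphic structure. Fix such a torus $\widehat A$ of dimension three, and let $A$ be its dual.

**Lemma 7.1.** Every morphism of holomorphic vector bundles on $\widehat A$ has constant rank.

*Proof.* Commuting monodromy matrices can be triangularized simultaneously, so every bundle has a filtration with flat line bundles as quotients. A nonzero map between flat line bundles is an isomorphism. Hence a nonzero map from a flat line bundle to any bundle is a subbundle inclusion: consider the first filtration step containing its image.

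Given a morphism, divide its source by a flat line subbundle and its target by the image of that subbundle. The cokernel is unchanged. By induction on the rank of the source, it is locally free. ∎

**The example.** Let $C$ be an étale double cover of a genus two curve, with involution $\tau$. It has genus three. Choose $N\in\operatorname{Pic}^0(C)$ such that $N'=N\otimes\tau^*N^{-1}$ is nontrivial; this is possible since the Prym variety has dimension one. The involution $(-1,\tau)$ acts freely, so
$$X=(A\times C)/(-1,\tau)$$
is a compact Kähler fourfold. Let $q$ be the quotient map and $(P_t)_{t\in\widehat A}$ the Poincaré family. Put
$$E_t=q_*(P_t\boxtimes N).$$
These bundles have rank two, and adjunction gives
$$\operatorname{Ext}^i(E_t,E_t)=H^i(\mathcal O_{A\times C})\oplus H^i(P_t^2\boxtimes N').$$
We have $h^0(N')=0$ and $h^1(N')=2$. In particular every $E_t$ is simple.

The bundle $q^*\det E_t=\mathcal O\boxtimes(N\otimes\tau^*N)$ is independent of $t$, and $q^*$ has finite kernel on $\operatorname{Pic}(X)$. By connectedness, $\det E_t$ is a constant bundle $L$. We obtain a holomorphic map $\widehat A\to M_L$.

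Since $h^1(\mathcal O_{A\times C})=6$ and $h^1(\mathcal O_X)=2$, the Zariski tangent space at $E_t$ has dimension
$$\dim\operatorname{Ext}^1_0(E_t,E_t)=\begin{cases}6,&2t=0,\\4,&2t\ne0.\end{cases}\tag{2}$$

**The obstruction.** Suppose the moduli space of these bundles had a strict enhancement. In each chart, $U$ is the zero scheme of the curvature $l_0\in\Gamma(V,\mathfrak g_2)$ [T1, §3.4]. Compatibility with the Grothendieck connection gives $l_1=\pm dl_0$ along $U$. So the pointwise kernel of
$$l_1:T_V|_U\to\mathfrak g_2|_U$$
is the Zariski tangent space.

The linear parts of the transition morphisms commute with $l_1$ along $U$. By strictness they satisfy the cocycle condition, so these maps descend to a global morphism of vector bundles. Its pull-back to $\widehat A$ has nonconstant rank by (2), contradicting Lemma 7.1.

If the moduli space were the zero scheme of a section of a vector bundle on a manifold, the derivative of that section along its zero scheme would give the same contradiction. ∎
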